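\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exmpl}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{A short proof of a simplicial Tur\'an theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let~$B$ be the simplicial complex with maximal edges $v_1v_2v_3$, $v_1v_4v_5$
and~$v_3v_4$. Conlon, Piga and Sch\"ulke proved that a $B$-free simplicial
complex on~$n$ vertices has at most $\frac98\binom n2+\frac{21}{16}n+O(1)$
edges. We give a short counting proof of their theorem, modelled on the maximum
degree proof of Mantel's theorem. It also yields the exact extremal number and,
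for $n\geq17$, all of the extremal complexes.
\end{abstract}

\maketitle

\section{Introduction}

Mantel's theorem~\cite{M:07} states that a triangle-free graph on~$n$ vertices
has at most~$n^2/4$ edges. One of its standard proofs takes a single sentence:
the neighbours of a vertex of maximum degree~$\Delta$ span no edge, so summing
the degrees of the other vertices shows that there are at most
$\Delta(n-\Delta)$ edges. The same idea underlies Erd\H{o}s's
proof~\cite{E:70} of Tur\'an's theorem. Here we apply it to a problem about
simplicial complexes.

By a simplicial complex $H=(V,E)$ we mean a finite set~$V$ of vertices together
with a family~$E$ of subsets of~$V$, called edges, such that every subset of an
edge is again an edge. We write $\ex(n,F)$ for the largest value of~$|E|$ over
all $n$-vertex complexes with no copy of the complex~$F$. Edges of all sizes are
counted, including the empty set. The systematic study of this function was
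begun by Conlon, Piga and Sch\"ulke~\cite{CPS} and continued by Axenovich,
Gerbner, Liu and Patk\'os~\cite{AGLP}, who developed its connection with
generalised Tur\'an numbers.

Let~$B$ be the complex on $\{v_1,\dots,v_5\}$ whose maximal edges are
$v_1v_2v_3$, $v_1v_4v_5$ and~$v_3v_4$. Our purpose is to give a simple proof of
the main result of~\cite{CPS}, which appears there with an unspecified constant
in place of~$6$.

\begin{theorem}[Conlon, Piga and Sch\"ulke]\label{thm:main}
For every $n\geq5$,
\[
\ex(n,B)\leq\frac98\binom n2+\frac{21}{16}n+6\,.
\]
\end{theorem}

Only the additive constant can be improved, because of the following
construction from the same paper.

\begin{exmpl}\label{ex:main}
For $0\leq m\leq n/2$, fix a matching~$M$ of~$m$ pairs in a set of~$n$ vertices.
The complex~$H_{n,m}$ consists of all triples~$xyw$ with $xy\in M$ and
$w\notin V(M)$, together with all sets of size at most two other than the pairs
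joining two different members of~$M$. Two triples that share exactly one vertex
have the form $xyw$ and~$x'y'w$ with distinct $xy,x'y'\in M$, so~$H_{n,m}$ is
$B$-free. As it has $m(n-2m)$ triples and omits $2m(m-1)$ pairs, its number of
edges is
\[
1+n+\binom n2+m(n+2-4m)\,.
\]
For $n\equiv6\pmod8$ and $m=(n+2)/8$, this equals
$\frac98\binom n2+\frac{21}{16}n+\frac54$.
\end{exmpl}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original
one. It passes to a complex of large minimum degree, follows a parameter of the
links along chains of vertices and symmetrises until the structure of
Example~\ref{ex:main} emerges. We need none of these steps. Instead, we assign
each triple to one of its vertices and look at a vertex that receives the most
triples. The bound can then be read off much as in Mantel's theorem.

Some local observations are shared with earlier work. That triples through a
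common vertex force many pairs to be absent is also the starting point
of~\cite{CPS}, and our Lemma~\ref{lem:cluster} adapts the argument used there to
exclude edges of size four~\cite[Claims~2.1 and~2.2]{CPS}. The observation that
lets us assign triples to vertices parallels the fact that, in a graph with no
path on four vertices inside a neighbourhood, the triangles are arranged in books
and copies of~$K_4$ (see, for instance,~\cite{Mu:23}). The new step is the count
in Lemma~\ref{lem:count}.

Since this count is tight, we also obtain an exact result at little extra cost.

\begin{theorem}\label{thm:exact}
For every $n\geq5$,
\[
\ex(n,B)=1+n+\binom n2+\max\big\{5j+m(n-4j+2-4m)\big\}\,,
\]
where the maximum is over all integers $j,m\geq0$ with $4j+2m\leq n$. If
$n\geq17$, then every extremal complex is isomorphic to~$H_{n,m}$ for an
integer~$m$ nearest to $(n+2)/8$.
\end{theorem}

\subsection*{Notation}
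Let $H=(V,E)$ be a complex on~$n$ vertices. A $k$-edge is an edge of size~$k$,
and an edge is \emph{large} if its size is at least three. Two distinct
vertices~$x$ and~$y$ are \emph{neighbours} if $xy\in E$; otherwise, the pair~$xy$
is \emph{missing}. We write $\sigma(H)$ for the number of large edges minus the
number of missing pairs, so that
\begin{equation}\label{eq:sigma}
|E|\leq1+n+\binom n2+\sigma(H)\,,
\end{equation}
with equality if all sets of size at most one are edges. For $K\subseteq V$, the
complex $H-K$ is obtained by deleting the vertices of~$K$ and all edges that
meet~$K$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We will use the assumption that a complex is $B$-free in the following equivalent
form.
\begin{equation}\label{eq:free}
\parbox{0.82\textwidth}{\itshape If two $3$-edges $vab$ and $vcd$ share only the
vertex~$v$, then all four pairs between $\{a,b\}$ and $\{c,d\}$ are missing.}
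\end{equation}
Call a set of four vertices a \emph{cluster} if it contains at least three
$3$-edges. We first bound~$\sigma$ when there are no clusters and then check that
deleting a cluster lowers~$\sigma$ by at most five.

\subsection*{Complexes without clusters}
The following lemma is the core of the proof.

\begin{lemma}\label{lem:count}
If $H=(V,E)$ is a $B$-free complex on~$n$ vertices with no cluster, then
$\sigma(H)\leq m(n+2-4m)$ for some integer~$m$ with $0\leq m\leq n/2$.
\end{lemma}

\begin{proof}
A $4$-edge would be a cluster, so all large edges are $3$-edges. If there are
none, we may take $m=0$.

At most one of the three pairs in a $3$-edge~$abc$ lies in another $3$-edge.
Indeed, suppose that $abx$ and~$acy$ are $3$-edges other than~$abc$. If $x=y$,
then $\{a,b,c,x\}$ is a cluster, while if $x\neq y$, then $bc\in E$
contradicts~\eqref{eq:free}. We may therefore choose in each $3$-edge one vertex,
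its \emph{apex}, such that neither of the two pairs through this vertex lies in
another $3$-edge. The remaining pair is the \emph{base}. Thus,
\begin{equation}\label{eq:apex}
\text{\itshape a $3$-edge with apex~$x$ meets any other $3$-edge through~$x$ only
in~$x$.}
\end{equation}
Let $p(x)$ be the number of $3$-edges with apex~$x$. By~\eqref{eq:apex}, their
bases are pairwise disjoint.

Choose a vertex~$v$ for which $m=p(v)$ is largest. Let~$M$ be the matching formed
by the bases of the $3$-edges with apex~$v$, let $U=V(M)$ and set
$s=\sum_{x\in U}p(x)$. Then $|U|=2m\leq n$ and the number of $3$-edges is
\begin{equation}\label{eq:triples}
\sum_{x\in V}p(x)\leq m(n-2m)+s\,.
\end{equation}

We now count missing pairs. By~\eqref{eq:free}, the only $2$-edges inside~$U$ are
those of~$M$, so~$U$ contains exactly $4\binom m2=2m(m-1)$ missing pairs. Next,
let $x\in U$, let~$y$ be its partner in~$M$ and let~$xab$ be a $3$-edge with
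apex~$x$. This edge differs from~$xyv$, whose apex is~$v$, so
by~\eqref{eq:apex} the two share only~$x$. Hence, $ya$ and~$yb$ are missing,
by~\eqref{eq:free}. Moreover, $a,b\notin U$, since~$y$ is the only neighbour
of~$x$ in~$U$. As the $p(x)$ bases~$ab$ are disjoint, there are at least~$2p(x)$
missing pairs between~$y$ and $V\setminus U$. Summing over $x\in U$, we find at
least~$2s$ missing pairs between~$U$ and $V\setminus U$. Therefore,
\begin{equation}\label{eq:count}
\sigma(H)\leq m(n-2m)+s-2m(m-1)-2s=m(n+2-4m)-s\,,
\end{equation}
which proves the lemma.
\end{proof}

\subsection*{Deleting clusters}
We next show that the large edges leaving a cluster are paid for by the missing
pairs leaving it.

\begin{lemma}\label{lem:cluster}
If~$K$ is a cluster in a $B$-free complex $H=(V,E)$, then
$\sigma(H)\leq\sigma(H-K)+5$.
\end{lemma}

\begin{proof}
Write $K=\{a,b,c,d\}$. At most one triple in~$K$ fails to be an edge, so every
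pair in~$K$ lies in a $3$-edge inside~$K$. No $3$-edge has exactly two vertices
in~$K$. Indeed, suppose that $abz\in E$ with $z\notin K$. One of $acd$ and~$bcd$
is an edge, say~$acd$, and then $bc\in E$ contradicts~\eqref{eq:free}. It follows
that a large edge meeting~$K$ either has exactly one vertex in~$K$ or is one of
the five subsets of~$K$ of size at least three.

For $v\in K$, let~$G_v$ be the graph formed by the pairs
$xy\subseteq V\setminus K$ with $vxy\in E$, and let~$N_v$ be the set of vertices
covered by these pairs. Applying~\eqref{eq:free} to~$vxy$ and the $3$-edges
inside~$K$ through~$v$, we see that~$v$ is the only neighbour in~$K$ of any
$x\in N_v$. Hence, the four sets~$N_v$ are disjoint and at least
$3\sum_{v\in K}|N_v|$ missing pairs meet~$K$.

There is no path~$wxyz$ on four vertices in~$G_v$, as the edges $vwx$, $vyz$
and~$xy$ would violate~\eqref{eq:free}. The components of~$G_v$ are thus stars
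and triangles, so~$G_v$ has at most~$|N_v|$ edges, at most~$|N_v|/3$ triangles
and no larger cliques. If~$e$ is a large edge with $e\cap K=\{v\}$, then
$e\setminus\{v\}$ is a clique of~$G_v$ with at least two vertices, so there are
at most $\frac43|N_v|$ such edges. Altogether,
\[
\sigma(H)-\sigma(H-K)\leq5+\frac43\sum_{v\in K}|N_v|-3\sum_{v\in K}|N_v|\leq5\,.
\qedhere
\]
\end{proof}

To deduce Theorem~\ref{thm:main}, let $H=(V,E)$ be a $B$-free complex on~$n$
vertices and delete clusters one at a time until none is left. If this takes~$j$
steps, then the two lemmas give an integer $m\geq0$ with $4j+2m\leq n$ and
\begin{equation}\label{eq:final}
\sigma(H)\leq5j+m(n-4j+2-4m)\,.
\end{equation}
Using $m(t-4m)\leq t^2/16$ with $t=n-4j+2$, and then $n\geq4j$, we get
\[
\sigma(H)-\frac{(n+2)^2}{16}\leq5j-\frac{j(n+2)}2+j^2\leq4j-j^2\leq4\,.
\]
By~\eqref{eq:sigma}, it follows that
\[
|E|\leq1+n+\binom n2+\frac{(n+2)^2}{16}+4
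=\frac98\binom n2+\frac{21}{16}n+\frac{21}4\,,
\]
and Theorem~\ref{thm:main} is proved.\qed

\section{Proof of Theorem~\ref{thm:exact}}

The upper bound is given by~\eqref{eq:sigma} and~\eqref{eq:final}. For the lower
bound, start with~$H_{n-4j,m}$ and add~$j$ disjoint $4$-edges on new vertices,
all of their subsets and all pairs that contain a new vertex. Two $3$-edges
sharing exactly one vertex must both belong to~$H_{n-4j,m}$, so~\eqref{eq:free}
still holds. The resulting complex attains equality in both~\eqref{eq:sigma}
and~\eqref{eq:final}.

Now let $n\geq17$, let~$H$ be extremal and let~$j$ and~$m$ be the integers found
for~$H$ in Section~\ref{sec:main}. Comparing~$H$ with~$H_{n,k}$ shows that
\begin{equation}\label{eq:lower}
\sigma(H)\geq k(n+2-4k)\qquad\text{for all integers }0\leq k\leq n/2\,.
\end{equation}
Taking $k=2$ gives $\sigma(H)\geq2n-12>5n/4$. If $m\leq1$,
then~\eqref{eq:final} would give $\sigma(H)\leq5j+(n-4j)\leq5n/4$, so $m\geq2$.
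But then~\eqref{eq:final} implies that $\sigma(H)\leq m(n+2-4m)-3j$. In view
of~\eqref{eq:lower}, we must have $j=0$ and $\sigma(H)=m(n+2-4m)$. Furthermore,
$m$ maximises $k(n+2-4k)$ and so is an integer nearest to $(n+2)/8$.

Thus,~$H$ has no cluster and, in the notation of the proof of
Lemma~\ref{lem:count}, we have $s=0$ and equality in~\eqref{eq:triples}
and~\eqref{eq:count}. That is, no apex lies in~$U$, every $w\notin U$ is the apex
of exactly~$m$ edges and all missing pairs lie inside~$U$. Consider the~$m$ bases
of the $3$-edges with a given apex $w\notin U$. Since $m\geq2$, each of their
vertices lies in a missing pair, by~\eqref{eq:free}. These bases are therefore
$2$-edges inside~$U$, so they are precisely the members of~$M$. Hence,~$H$ is a
copy of~$H_{n,m}$.\qed

\section{Concluding Remarks}

The condition $n\geq17$ in Theorem~\ref{thm:exact} cannot be relaxed to
$n\geq16$. On~$16$ vertices, the complex generated by four disjoint $4$-edges and
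all pairs has $\sigma=20$, as does~$H_{16,2}$, and both are extremal.

The argument depends on the fact that a single $2$-edge between the two
$3$-edges is already forbidden. If the $2$-edge~$v_3v_5$ is added to~$B$, then
the extremal number jumps to $n^3/27+o(n^3)$, as shown in~\cite{AGLP}. The method
may be better suited to adding $3$-edges through~$v_1$. For $t\geq2$, let~$B_t$
be the complex whose maximal edges are~$v_3v_4$ and the triples
$v_1v_{2i}v_{2i+1}$ for $1\leq i\leq t$, so that $B_2=B$. We do not know the
answer to the following problem.

\begin{problem}
For fixed $t\geq3$, find the asymptotic value of $\ex(n,B_t)$.
\end{problem}

\end{document}
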